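\documentclass[twocolumn,pra,aps,a4paper,floatfix,10pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|{#1}\rangle}
\newcommand{\bra}[1]{\langle{#1}|}
\newcommand{\eq}[1]{Eq.~(\ref{#1})}
\newcommand{\ew}[1]{\langle #1 \rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\KA}{K_\text{A}}

\begin{document}

\title{Maximal violations of a Leggett-Garg inequality without signalling for multilevel systems probed with ambiguous measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider an $N$-level system that is measured ambiguously by blocking one level at a time. For every $N$, we determine the largest Leggett-Garg correlator compatible with no-signalling-in-time for both ambiguous and unambiguous measurements. For a qutrit the maximum is $53/25=2.12$, compared with the value $1.464$ found previously. It exceeds the supposed algebraic bound of $3$ precisely when $N\ge15$, and tends to $13/4$ for large $N$. We then impose the stronger demand that every yes/no measurement within an ambiguous detector be non-signalling by itself. This excludes all qutrit violations, but a four-level system meets the demand and reaches $3/2$, which is again optimal.
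\end{abstract}

\maketitle

\section{Introduction}

A macrorealist holds that a system always occupies one of its macroscopically distinct states, and that we can find out which without affecting its future. The Leggett-Garg inequalities (LGIs) put this view to the test~\cite{LG1985,Emary2014,Vitagliano2023}. So do the \textit{no-signalling-in-time} (NSIT) equalities, which require that a measurement leave later statistics unchanged~\cite{Kofler2013}. An LGI violation carries more weight when NSIT holds, since otherwise the data themselves show the measurement to be invasive.

When the preparation serves as the first measurement, the probabilities from a single unambiguous detector cannot violate the LGI $K\le1$ without signalling~\cite{George2013,Emary2017}. George \textit{et al.} avoided this obstruction with the three-box problem, in which two incomplete measurements ideally give a correlator of magnitude $13/9$~\cite{George2013,Maroney2017}. Emary~\cite{Emary2017} gave a general treatment in terms of \textit{ambiguous} measurements~\cite{Dressel2012}, and showed that a consistent test requires ambiguous and unambiguous detectors to signal equally. Within a family of qutrit evolutions he found an ambiguously-measured correlator $\KA=1.464$ with neither detector signalling. Wang \textit{et al.}~\cite{Wang2018} realised this proposal with photons and measured $\KA=1.483\pm0.031$. They also stated that no type of measurement takes the correlator past the algebraic bound of $3$.

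We know of no larger violation under these conditions. Projective measurements that resolve individual levels give up to $2.1547$ for a qutrit and approach $3$ for large systems~\cite{Budroni2014,Wang2017,Zhan2022,Das2026}, but they signal. Values approaching $3$ have also been obtained with superposed unitaries~\cite{Chatterjee2025}, and the relevance of both routes to macrorealism has been disputed~\cite{Baranwal2026}. Tests such as that of Ref.~\cite{Joarder2022} impose two-time NSIT conditions, which are not conditioned on the first outcome as they are here. Halliwell and Mawby~\cite{Halliwell2020} have analysed the logical relations between LGIs and NSIT conditions for many-valued variables.

In this paper, we find the quantum maximum of $\KA$ for the detector of Refs.~\cite{Emary2017,Wang2018}, for any number of levels $N$ and with both sets of NSIT equalities satisfied exactly. A qutrit reaches $53/25$, which is $2.4$ times as far above the macrorealist bound as the earlier prediction. This needs a different assignment of $\pm1$ to the final outcomes, and we prove that the original assignment is limited to $37/25$. With more levels, and with either convention, $\KA$ passes $3$ and tends to $13/4$. We also observe that this detector is non-signalling only after averaging over the position of the block. We give a four-level test that needs no such average and still improves on both $1.464$ and $13/9$. All of our results are analytic.

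Section~\ref{SEC:ambig} defines the measurements and Sec.~\ref{SEC:setup} the proposed set-up. In Sec.~\ref{SEC:uLGI} we tune the set-up so that it does not signal, and in Sec.~\ref{SEC:aLGI} we calculate its LGI violations. Section~\ref{SEC:max} proves that these are maximal. The four-level test is described in Sec.~\ref{SEC:indiv}, and Sec.~\ref{SEC:disc} discusses the scope of the results.

\section{Ambiguous measurements \label{SEC:ambig}}

Let the states $n=1,\dots,N$, with $N\ge3$, correspond to orthogonal projectors $\Pi_n$ that sum to the identity. For a set $X$ of states we write $\Pi_X=\sum_{n\in X}\Pi_n$. The system is prepared at time $t_1$ and has density matrix $\rho$ at time $t_2$. The subsequent evolution and the measurement at $t_3$ are together described by a POVM $\{E_{n_3}\}$. For unitary evolution and projective read-out, $E_{n_3}=U_{32}^\dag\Pi_{n_3}U_{32}$.

With no measurement at $t_2$, result $n_3$ has probability $P(n_3)=\Tr[E_{n_3}\rho]$. If all states outside $X$ are blocked at $t_2$, the probability that the system survives and gives $n_3$ is
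\begin{equation}
 P(n_3,X)=\Tr[E_{n_3}\Pi_X\rho\,\Pi_X].
 \label{EQ:PX}
\end{equation}
The unambiguous measurement leaves one state open at a time and yields $P(n_3,n_2)$. The ambiguous measurement blocks one state $n$ at a time and yields $P(n_3,\bar n)$, where $\bar n$ is the set of all the other states. From the latter data a macrorealist infers~\cite{Emary2017}
\begin{equation}
 P'(n_3,n)=\frac{1}{N-1}\sum_{l}P(n_3,\bar l)-P(n_3,\bar n).
 \label{EQ:infer}
\end{equation}
For $N=3$ this is the rule used in Ref.~\cite{Wang2018}.

The signalling of the two detectors is quantified by
\begin{align}
 \delta(n_3)&=P(n_3)-\sum_{n_2}P(n_3,n_2),\nonumber\\
 \delta_\text{A}(n_3)&=P(n_3)-\sum_{n_2}P'(n_3,n_2),
\end{align}
and by $\Delta=\sum_{n_3}|\delta(n_3)|$ and $\Delta_\text{A}=\sum_{n_3}|\delta_\text{A}(n_3)|$. The identity $\sum_l\Pi_{\bar l}\,\rho\,\Pi_{\bar l}=(N-2)\rho+\sum_l\Pi_l\rho\,\Pi_l$ gives $\sum_lP(n_3,\bar l)=(N-1)P(n_3)-\delta(n_3)$. It follows that $\delta_\text{A}(n_3)=\delta(n_3)/(N-1)$, as noted in Ref.~\cite{Emary2017}. The two detectors therefore signal equally only if neither signals at all, and in that case
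\begin{equation}
 P'(n_3,n)=P(n_3)-P(n_3,\bar n).
 \label{EQ:inferNS}
\end{equation}

\section{Proposed set-up \label{SEC:setup}}

Consider a single photon distributed over $N$ modes $\ket{n}$. We divide the modes into a set $S$ of size $j\ge1$ and a set $R$ of size $k=N-j\ge1$, and define
\begin{equation}
 s=1-\frac1j,\qquad r=1-\frac1k.
\end{equation}
Let $\ket{S}=j^{-1/2}\sum_{n\in S}\ket{n}$ and $\ket{R}=k^{-1/2}\sum_{n\in R}\ket{n}$. The photon is injected into one mode of $R$, and $U_{21}$ is any unitary that takes it to
\begin{equation}
 \ket{\psi}=\sin\alpha\ket{S}+\cos\alpha\ket{R}.
 \label{EQ:psi}
\end{equation}
The second evolution is a rotation in the plane of the two uniform superpositions, of the kind familiar from Grover's algorithm~\cite{Grover1997}:
\begin{align}
 U_{32}\ket{S}&=\sin\phi\ket{S}+\cos\phi\ket{R},\nonumber\\
 U_{32}\ket{R}&=-\cos\phi\ket{S}+\sin\phi\ket{R}.
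 \label{EQ:U}
\end{align}
It acts as the identity on all vectors orthogonal to this plane. Both unitaries can be built from passive linear optics~\cite{Reck1994}.

The dichotomic variables are assigned as follows. We set $Q_2=-1$ if $n_2\in S$ and $Q_2=+1$ otherwise. We set $Q_3=+1$ if $n_3\in S$ and $Q_3=-1$ otherwise. The result $Q_3=+1$, which we abbreviate to ``$+$'', then has the POVM element
\begin{align}
 E&=\ket{f}\bra{f}+\Pi_S-\ket{S}\bra{S},\nonumber\\
 \ket{f}&=\sin\phi\ket{S}-\cos\phi\ket{R}.
 \label{EQ:E}
\end{align}

Reversing the labels at $t_3$ in this way amounts to choosing the member $C_{21}-C_{32}+C_{31}\le1$ of the four standard three-time LGIs for the correlators $C_{il}$ of one fixed observable~\cite{Emary2014}. When $j=k$ no reversal is needed, because we can append to $U_{32}$ a permutation that exchanges $S$ and $R$. The same labels then apply at all times, as in Ref.~\cite{Wang2018}, and $E$ is unchanged.

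\section{LGI with unambiguous measurements \label{SEC:uLGI}}

With $Q_1=+1$ fixed by the preparation, the correlator is
\begin{equation}
 K=\ew{Q_2}+\ew{Q_3Q_2}-\ew{Q_3}.
 \label{EQ:K}
\end{equation}
The first two terms are evaluated with $P(n_3,n_2)$ and the last with $P(n_3)$. The combination $Q_2+Q_3Q_2-Q_3$ equals $-3$ when $Q_2=-1$ and $Q_3=+1$, and equals $1$ otherwise. Hence
\begin{equation}
 K=1-4\sum_{n\in S}P(+,n)-2\delta(+),
 \label{EQ:Kdelta}
\end{equation}
where the argument $+$ denotes a sum over the results $n_3$ with $Q_3=+1$, and we have used $\sum_{n_3}\delta(n_3)=0$. This gives the modified LGI $K\le1+\Delta$ of Ref.~\cite{Emary2017}, which directly measured probabilities always obey.

We now arrange that $\Delta=0$. From Eqs.~(\ref{EQ:psi}) and (\ref{EQ:E}) we have $P(+)=\cos^2(\alpha+\phi)$. The unambiguous measurement replaces $\ket\psi\bra\psi$ by $\sin^2\!\alpha\,\Pi_S/j+\cos^2\!\alpha\,\Pi_R/k$, so that
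\begin{equation}
 \sum_{n}P(+,n)=\sin^2\!\alpha\Big(s+\frac{\sin^2\!\phi}{j}\Big)+\frac{\cos^2\!\alpha\cos^2\!\phi}{k}.
\end{equation}
In terms of $a=\tan\alpha$, $b=\tan\phi$ and $D=(1+a^2)(1+b^2)$, the difference is $\delta(+)=(r-sa^2-2ab)/D$. This vanishes when
\begin{equation}
 2ab=r-sa^2.
 \label{EQ:tune}
\end{equation}
The state and the evolution are invariant under permutations within $S$ and within $R$, so $\delta(n_3)$ is constant on each set. Since the $\delta(n_3)$ sum to zero, the single condition (\ref{EQ:tune}) makes all of them vanish. For every $a>0$ we thus have a set-up with $\Delta=\Delta_\text{A}=0$.

\section{LGI with ambiguous measurements \label{SEC:aLGI}}

The correlator $\KA$ is obtained from \eq{EQ:K} by using $P'(n_3,n_2)$ in place of $P(n_3,n_2)$. A macrorealist who regards the two detectors as equivalently invasive expects $\KA\le1+\Delta_\text{A}$~\cite{Emary2017}. In the absence of signalling, the argument leading to \eq{EQ:Kdelta} combines with \eq{EQ:inferNS} to give
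\begin{equation}
 \KA=1+4G,\qquad G=\sum_{n\in S}\big[P(+,\bar n)-P(+)\big].
 \label{EQ:G}
\end{equation}
This holds for any state, dynamics and labelling, with $S$ the set of states having $Q_2=-1$.

In our set-up, blocking a mode $n\in S$ leaves the vector $\ket\psi-j^{-1/2}\sin\alpha\ket{n}$, and therefore
\begin{equation}
 P(+,\bar n)=\Big[\cos(\alpha+\phi)+\frac{\sin\alpha\sin\phi}{j}\Big]^2+\frac{s\sin^2\!\alpha}{j}.
 \label{EQ:blocked}
\end{equation}
Summing over $S$ gives $G=(sa^2+2ab-a^2b^2)/D$. We eliminate $b$ with \eq{EQ:tune} and write $z=a^2$. The result is $\KA=1+4F(z)$, with
\begin{equation}
 F(z)=\frac{z}{1+z}\;\frac{4r-(r-sz)^2}{4z+(r-sz)^2}.
 \label{EQ:F}
\end{equation}
Table~\ref{TAB:values} lists some exact values.

\begin{table}[tb]
\caption{Correlators attained with $\Delta=\Delta_\text{A}=0$, from \eq{EQ:F}. The first and last rows are optimal. In the others, $z$ is a convenient rational number. Rows with $j=k$ can be realised with the same labels at all times.\label{TAB:values}}
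\begin{ruledtabular}
\begin{tabular}{cccl}
$N$ & $(j,k)$ & $z$ & $\KA$\\
\hline
3 & $(1,2)$ & $1/4$ & $53/25=2.12$\\
4 & $(2,2)$ & $1/3$ & $30/13\approx2.308$\\
8 & $(4,4)$ & $1/2$ & $381/137\approx2.781$\\
15 & $(7,8)$ & $7/12$ & $5417/1805\approx3.001$\\
16 & $(8,8)$ & $4/7$ & $36037/11957\approx3.014$\\
$\to\infty$ & $j=k$ & $3/5$ & $\to13/4$
\end{tabular}
\end{ruledtabular}
\end{table}

The qutrit case is easily checked by hand. We label the states $A,B,C$ and take $S=\{B\}$ and $a=b=1/2$. Then $\ket\psi=(\sqrt2,1,\sqrt2)^\text{T}/\sqrt5$ and
\begin{equation}
 U_{32}=\frac{1}{2\sqrt5}
 \begin{pmatrix}
 1+\sqrt5&2\sqrt2&1-\sqrt5\\
 -2\sqrt2&2&-2\sqrt2\\
 1-\sqrt5&2\sqrt2&1+\sqrt5
 \end{pmatrix}.
\end{equation}
The three paths to detector $B$ have amplitudes $(-2,1,-2)/5$. Those to detectors $A$ and $C$ have amplitudes $\sqrt2\,(1\pm\sqrt5,\,2,\,1\mp\sqrt5)/10$. In each case the square of the sum equals the sum of the squares, which is NSIT. The ambiguous measurement gives $P(B,A\cup B)=P(B,B\cup C)=1/25$ and $P(B,A\cup C)=16/25$. Thus $P'(B,B)=-7/25$ and $\KA=53/25$.

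This violation tolerates considerable dephasing. If the off-diagonal elements of $\rho$ are multiplied by $\eta$, then by linearity NSIT remains exact and $\KA=(21+32\eta)/25$. The LGI is violated for $\eta>1/8$, and $\eta=1/2$ already suffices to exceed the earlier noise-free value of $1.464$.

For $j=1$ and general $N$, $F$ is largest at $z=r/2$, where
\begin{equation}
 \KA=1+\frac{4r(4-r)}{(2+r)^2}=\frac73-\frac{16}{3(3N-4)^2}.
 \label{EQ:j1}
\end{equation}
Here $G$ is the increase in a detection probability caused by a single absorber. Hance \textit{et al.} studied this ``counterfactual gain'' without an NSIT constraint and found its maximum to be $1/3$~\cite{Hance2024}, which agrees with the large-$N$ limit of \eq{EQ:j1}. The larger values in Table~\ref{TAB:values} rely on the last term of \eq{EQ:blocked}. When $j>1$, each block scatters the photon into non-uniform superpositions of the modes in $S$. These are empty without the block, and they all lead to $Q_3=+1$.

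\section{Maximum violations \label{SEC:max}}

We now show that this set-up cannot be improved upon. Let $Q_2=-1$ on a set $S$ of $j$ states and $Q_2=+1$ on the set $R$ of the other $k$. For $k\ge2$, the largest correlator compatible with NSIT is
\begin{equation}
 \KA^{\max}(j,k)=1+4\max_{z>0}F(z),
 \label{EQ:main}
\end{equation}
while for $k=1$ there is no violation. The upper bound allows mixed states, projectors $\Pi_n$ of any rank, and any quantum channel and final POVM. Of the NSIT equalities it uses only $\delta(+)=0$.

Let $\ket\psi$ now be a purification of an arbitrary $\rho$, and let $E$, with $0\le E\le1$, be the POVM element for $Q_3=+1$. We write $p=\|\Pi_S\psi\|^2=\sin^2\alpha$, with $0\le\alpha\le\pi/2$, and define the vectors
\begin{equation}
 w_n=\sqrt{E}\,\Pi_n\ket\psi,\quad v=\sum_{n\in S}w_n,\quad u=\sum_{n\in R}w_n.
 \label{EQ:w}
\end{equation}
Their spreads within the two sets are
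\begin{align}
 x&=\sum_{n\in S}\|w_n-v/j\|^2=\sum_{n\in S}\|w_n\|^2-\|v\|^2/j,\nonumber\\
 y&=\sum_{n\in R}\|w_n-u/k\|^2=\sum_{n\in R}\|w_n\|^2-\|u\|^2/k.
\end{align}
Clearly $y\ge0$. Since $\sqrt E$ is a contraction, we also have
\begin{equation}
 x\le\sum_{n\in S}\|(\Pi_n-\Pi_S/j)\psi\|^2=sp.
\end{equation}
The probabilities are $P(+)=\|u+v\|^2$, $P(+,n)=\|w_n\|^2$ and $P(+,\bar n)=\|u+v-w_n\|^2$. Substituting them into the definitions of $G$ and $\delta(+)$ gives the two identities
\begin{align}
 G+\delta(+)&=r\|u\|^2-\|v\|^2-y,\label{EQ:id1}\\
 G&=x-(1+s)\|v\|^2-2\re\ew{u,v}.\label{EQ:id2}
\end{align}

Next, let $T$ be the $2\times2$ matrix of $E$ between the unit vectors along $\Pi_R\ket\psi$ and $\Pi_S\ket\psi$. (If one of these vanishes, any unit vector in the range of that projector will do.) Then $\|u\|^2=T_{RR}\cos^2\alpha$, $\|v\|^2=T_{SS}\sin^2\alpha$ and $\ew{u,v}=T_{RS}\sin\alpha\cos\alpha$. From $0\le T\le1$ we have $T^2\le T$, so $|T_{RS}|^2$ is at most $T_{RR}(1-T_{RR})$ and at most $T_{SS}(1-T_{SS})$. We may therefore write $|T_{RS}|=\sin\phi\cos\phi$ with $0\le\phi\le\pi/4$, and both diagonal elements then lie between $\sin^2\phi$ and $\cos^2\phi$. With $\delta(+)=0$, Eqs.~(\ref{EQ:id1}) and (\ref{EQ:id2}) give $G\le\min(g_1,g_2)$, where
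\begin{align}
 g_1&=r\cos^2\!\alpha\cos^2\!\phi-\sin^2\!\alpha\sin^2\!\phi,\nonumber\\
 g_2&=\sin^2\!\alpha\,(s\cos^2\!\phi-\sin^2\!\phi)+\tfrac12\sin2\alpha\sin2\phi.
 \label{EQ:g}
\end{align}
If $k=1$, then $r=0$ and $G\le0$.

For $k\ge2$, consider a point at which $\min(g_1,g_2)$ takes its maximum over $0\le\alpha,\phi\le\pi/2$. In the notation of Sec.~\ref{SEC:uLGI},
\begin{equation}
 g_1=\frac{r-a^2b^2}{D},\qquad g_2=\frac{sa^2+2ab-a^2b^2}{D}.
\end{equation}
The two functions are equal exactly on the curve (\ref{EQ:tune}), where their value is $F(z)$. Since $F(z)>0$ for small $z$, the maximum is positive, which forces $0<\alpha<\pi/2$ and $\phi<\pi/2$. It remains to show that it lies on the curve.

We cannot have $g_1<g_2$ at the maximum, because a small decrease in $\alpha$ would increase $g_1$. Suppose instead that $g_2<g_1$. Then $m\equiv ab<r/2<1/2$, and neither of the derivatives
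\begin{align}
 \partial_\alpha g_2&=\frac2D\big[sa+b(1-m-a^2)\big],\nonumber\\
 \partial_\phi g_2&=\frac{2a}D\big[1-b^2-(1+s)m\big]
\end{align}
can be positive. The first condition, multiplied by $b$, reads $m^2\ge sm+(1-m)b^2$. The second reads $b^2\ge1-(1+s)m$. Together they give $m^2\ge(1-m)^2+sm^2$, which contradicts $m<1/2$. Hence $g_1=g_2$ at the maximum, and $G\le\max_zF(z)$. Section~\ref{SEC:aLGI} attains every value of $F$, so \eq{EQ:main} is proved. In particular, \eq{EQ:j1} shows that $53/25$ is the maximum for $N=3$ over all labellings. (A constant $Q_2$ gives $\KA\le1$ trivially.)

Two simple bounds follow from $G\le(g_1+g_2)/2$. Put $\epsilon=(1-p)/k+p/j>0$. For any $\kappa$,
\begin{align}
 2\kappa-g_1-g_2={}&(2\kappa-1+\epsilon)\cos^2\!\phi+2(\kappa+p)\sin^2\!\phi\nonumber\\
 &-2\sqrt{p(1-p)}\,\sin\phi\cos\phi.
\end{align}
For $\kappa\ge1/2$ this quadratic form has positive diagonal coefficients. Thus $G\le\kappa$ whenever its determinant
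\begin{equation}
 d_\kappa=(2\kappa-1+\epsilon)(2\kappa+2p)-p(1-p)
\end{equation}
is non-negative, and $G<\kappa$ whenever it is positive. For $\kappa=9/16$ we find $d_\kappa=(p-\frac38)^2+\epsilon(\frac98+2p)>0$, and so
\begin{equation}
 \KA<\frac{13}{4}\quad\text{for all }N.
\end{equation}
The last row of Table~\ref{TAB:values} shows that this constant is sharp. For $\kappa=1/2$, the Cauchy-Schwarz and H\"older inequalities give in turn
\begin{align}
 \epsilon\,[3p+(1-p)]&\ge p(1-p)\Big(\sqrt{3/k}+\sqrt{1/j}\Big)^2\nonumber\\
 &\ge p(1-p)\,\frac{(1+3^{1/3})^3}{N}.
\end{align}
As $(1+3^{1/3})^3>14$, we have $d_{1/2}\ge0$ and $\KA\le3$ for $N\le14$. The $N=15$ entry of Table~\ref{TAB:values} exceeds $3$, and adding empty modes to it changes neither NSIT nor \eq{EQ:G}. Values $\KA>3$ are therefore possible if and only if $N\ge15$.

These bounds also cover the other symmetric detectors of Ref.~\cite{Emary2017}, whose Kraus operators are $M_n=\sqrt c\,(\Pi_{\bar n}+\sigma\Pi_n)$ with $\sigma\ge0$, $\sigma\ne1$ and $c=1/(N-1+\sigma^2)$. When $\Delta=0$, expansion gives
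\begin{align}
 \Tr[E_{n_3}M_n\rho M_n]&=c\big[P(n_3)+(\sigma^2-1)P'_\sigma(n_3,n)\big],\nonumber\\
 P'_\sigma(n_3,n)&=\frac{P'(n_3,n)+\sigma P(n_3,n)}{1+\sigma}.
\end{align}
Since $\sum_nP'_\sigma(n_3,n)=P(n_3)$, the first line is the classical response of the detector to the distribution $P'_\sigma$, which is therefore the one inferred. As $P(n_3,n)\ge0$, the correlator is at most $1+4G/(1+\sigma)$, and complete blocking ($\sigma=0$) is best. In the weak limit $\sigma\to1$ our qutrit gives $37/25$, compared with $1.147$ in Ref.~\cite{Emary2017}.

Finally, we return to the qutrit labelling of Refs.~\cite{Emary2017,Wang2018}, in which $Q=-1$ only for state $B$ at both times. With unitary evolution and NSIT, its maximum is $\KA=37/25=1.48$. To see this, define $w_n$ as in \eq{EQ:w} but with $E$ replaced by $E_B=\ket{e}\bra{e}$, and let $\tau=|\ew{e|B}|^2$ and $u=w_A+w_C$. Then $\|w_B\|^2=p\tau$, and the Cauchy-Schwarz inequality gives $\|w_A\|+\|w_C\|\le L$, with $L^2=(1-p)(1-\tau)$. Let $Y=\|w_A\|^2+\|w_C\|^2-\|u\|^2$. NSIT gives $Y=2\re\ew{u,w_B}$ and
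\begin{equation}
 G=P'(B,B)-p=Y+p\tau-p.
\end{equation}
Because $\big|\|w_A\|-\|w_C\|\big|\le\|u\|$, we have $2Y\le L^2-\|u\|^2$. Hence $Y^2\le4p\tau\|u\|^2\le4p\tau(L^2-2Y)$, which in terms of $G$ reads
\begin{multline}
 G^2+p^2(1-\tau)(1+11\tau)\\
 \le2p\,[2\tau(1-\tau)-G(1+3\tau)].
\end{multline}
Suppose that $G>3/25$. Then $p>0$, and applying the arithmetic-geometric mean inequality on the left gives
\begin{equation}
 2\tau(1-\tau)-\tfrac3{25}(1+3\tau)>\tfrac3{25}\sqrt{(1-\tau)(1+11\tau)}.
 \label{EQ:tau}
\end{equation}
On squaring, this becomes $4\tau(\tau-\frac25)^2(\tau-\frac{21}{25})>0$, so that $\tau>21/25$. But the left-hand side of \eq{EQ:tau} is negative for such $\tau$. Hence $G\le3/25$.

Equality holds, with $\delta(B)=0$, for
\begin{align}
 \ket\psi&=\big(\sqrt{14\mu_+},\,1,\,\sqrt{14\mu_-}\big)^\text{T}/\sqrt{15},\nonumber\\
 \ket e&=\big(\sqrt{3\mu_+},\,\sqrt2,\,-\sqrt{3\mu_-}\big)^\text{T}/\sqrt5,
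\end{align}
where $\mu_\pm=(1\pm\sqrt{3/7})/2$. For the other two rows of $U_{32}$ we take a real orthonormal pair orthogonal to $\ket e$. Rotating this pair through $\pi/2$ exchanges $\delta(A)$ with $\delta(C)=-\delta(A)$, so both vanish at some angle. The earlier value of $1.464$ was thus close to the best that its labelling allows.

\section{LGI with individually non-signalling measurements \label{SEC:indiv}}

A macrorealist can raise an objection to all of the above tests, including those of Refs.~\cite{Emary2017,Wang2018}. Each position of the block belongs to a yes/no measurement $\{\Pi_X,1-\Pi_X\}$, which has its own signalling quantifier
\begin{align}
 \delta_X(n_3)&=P(n_3)-P(n_3,X)-P(n_3,\bar X)\nonumber\\
 &=2\re\Tr[E_{n_3}\Pi_X\rho\,\Pi_{\bar X}].
 \label{EQ:deltaX}
\end{align}
For a single blocked state, \eq{EQ:inferNS} says that $P'(n_3,n)=P(n_3,n)+\delta_{\{n\}}(n_3)$. An inferred probability can thus be negative only if the corresponding yes/no measurement signals. The condition $\Delta_\text{A}=0$ means only that these signals cancel when summed over $n$.

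To meet this objection, we allow the detector to use any family of splittings $\{X,\bar X\}$, together with any classically valid linear inference rule,
\begin{equation}
 P'(n_3,n)=\sum_Xd_{nX}P(n_3,X),\quad \sum_Xd_{nX}\Pi_X=\Pi_n.
\end{equation}
We demand that $\Delta=0$ and that $\delta_X(n_3)=0$ for every splitting used and every $n_3$. This joins the requirement of Ref.~\cite{Emary2017} to the non-disturbance requirement of the three-box tests~\cite{George2013,Maroney2017,Kanjilal2026}. The standard three-box arrangement does not meet both, since resolving all three boxes raises its post-selection probability from $1/9$ to $1/3$. Under the combined demand we find
\begin{equation}
 \KA^{\max}=\begin{cases}1,&N=3,\\ 3/2,&N\ge4.\end{cases}
 \label{EQ:strong}
\end{equation}

For the upper bound, Eqs.~(\ref{EQ:PX}) and (\ref{EQ:deltaX}) show that $\delta_X(n_3)=0$ implies $P(n_3,X)=\re\Tr[E_{n_3}\Pi_X\rho]$. This is linear in $\Pi_X$, so every inference rule returns the Margenau-Hill quasi-probability~\cite{Margenau1961,Halliwell2016}
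\begin{equation}
 P'(n_3,n)=\re\Tr[E_{n_3}\Pi_n\rho].
 \label{EQ:MH}
\end{equation}
In particular $\Delta_\text{A}=0$, and the known bound for weakly-measured correlators~\cite{Halliwell2016,Emary2017} carries over. Explicitly, with the vectors of \eq{EQ:w},
\begin{align}
 \KA&=1-4\re\ew{u+v,v}\nonumber\\
 &=1+\tfrac12\|u-v\|^2-\tfrac12\|u+3v\|^2\le\tfrac32,
\end{align}
because $u-v=\sqrt E\,(\Pi_R-\Pi_S)\ket\psi$ has norm at most one.

For $N=3$ we count interference terms, as in Ref.~\cite{Halliwell2020}. Fix $n_3$ and let $I_{nl}=\re\Tr[E_{n_3}\Pi_n\rho\,\Pi_l]$. The inference needs at least two splittings, say those that isolate $A$ and $B$. Their NSIT conditions are $I_{AB}+I_{AC}=0$ and $I_{AB}+I_{BC}=0$, while $\delta(n_3)=0$ gives $I_{AB}+I_{AC}+I_{BC}=0$. All three terms therefore vanish. Equation~(\ref{EQ:MH}) then reduces to $P'=P$, so $\KA\le1$, a value reached by a system that stays in one basis state.

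For $N=4$, we inject the photon into mode $1$ and take identical evolutions
\begin{equation}
 U_{21}=U_{32}=\frac12
 \begin{pmatrix}
 1&-1&-1&-1\\
 1&1&-1&1\\
 1&1&1&-1\\
 1&-1&1&1
 \end{pmatrix}.
\end{equation}
The ambiguous detector blocks two modes at a time, using the three splittings into pairs. The state at $t_2$ is $(1,1,1,1)^\text{T}/2$. The four paths to any final detector thus have amplitudes $\pm1/4$, three of one sign and one of the other. (The same sign pattern underlies the quantum pigeonhole effect~\cite{Aharonov2016}.) It follows that $P(n_3)=1/4$ and $P(n_3,n_2)=1/16$, so $\Delta=0$. In any splitting, the pair containing the odd sign has $P(n_3,X)=0$ and the other pair has $P(n_3,\bar X)=1/4$. Every $\delta_X(n_3)$ therefore vanishes too.

With the labels of Sec.~\ref{SEC:setup} and $S=\{1\}$, the macrorealist nevertheless infers
\begin{align}
 P'(1,1)&=\tfrac12\big[P(1,1\cup2)+P(1,1\cup3)-P(1,2\cup3)\big]\nonumber\\
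 &=-\tfrac18,
\end{align}
and so $\KA=3/2$. Adding empty modes, each with its own yes/no measurement, extends this to all $N\ge4$ and completes the proof of \eq{EQ:strong}.

\section{Discussion \label{SEC:disc}}

We have determined how far the LGI can be violated without signalling when one level is blocked at a time. The maximum, \eq{EQ:main}, is $53/25$ for a qutrit, first exceeds $3$ at $N=15$, and tends to $13/4$. The qutrit optimum uses only real three-mode rotations and single blocks, which are the components already demonstrated in Ref.~\cite{Wang2018}. Observing $\KA>3$ would be harder, since the margin is small near $N=15$ and each block changes $P(+)$ by only $G/j$. Our bounds apply to the detectors specified above, and we do not claim that $13/4$ limits every ambiguous detector.

The algebraic bound of $3$ presupposes that each term in the correlator lies between $-1$ and $1$. The same premise gives the ceiling of $1/2$ on the negativity $(K-1)/4$ in Ref.~\cite{Das2026}. It is true of directly measured correlators, but it can fail for inferred ones. For our optimal qutrit, $\ew{Q_2}=3/5$ and $\ew{Q_3}=-7/25$, while the inferred $\ew{Q_3Q_2}$ is already $31/25$. The statement in Ref.~\cite{Wang2018} that the bound holds for every type of measurement is therefore incorrect, even for the $N$-level version of the detector used there and with all of its NSIT conditions met.

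A larger $\KA$ need not make a more convincing test, because violations with a single block depend on signals that cancel between its positions. The four-level test is free of this weakness. It uses only projective measurements of the negative-result type, none of which alters the final statistics, and it reaches the largest value that such measurements allow. It does not close the clumsiness loophole, since a macrorealist may still posit disturbances that leave no trace at $t_3$~\cite{Maroney2017}. Such disturbances would, however, have to be invisible for each of four different measurements separately.

\end{document}
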